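\documentclass[reprint,onecolumn,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Coupling Induced Entrainment of Van der Pol Oscillators None of Which is Entrained Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has shown that a linear coupling can entrain two forced Van der Pol oscillators if one of them is already entrained, and has suggested that it cannot if neither is. We treat the question analytically for weak nonlinearity, keeping the full amplitude dynamics. The answer depends on the scaled detunings $\nu_1,\nu_2$ from the drive. For $\nu_1\nu_2\le-1$ we prove that no coupling entrains two unentrained oscillators, and that the constant $1$ cannot be lowered below $1/8$. For every $\nu_1\nu_2>0$ there are unentrained pairs which the coupling does entrain, and we find in closed form the detunings for which an arbitrarily weak drive is enough. We then turn to networks. If the coupling graph is connected and has an odd cycle, then for any detunings and any nonzero drive on a single oscillator there are couplings which entrain the whole network. No other graph has this property.
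\end{abstract}

\maketitle

\section{Introduction}

A periodically forced self-sustained oscillator is said to be entrained when it has a stable periodic orbit at the frequency of the drive. For one Van der Pol oscillator this requires the forcing amplitude to exceed a threshold, which is known in closed form \cite{JS,GH}. For two coupled oscillators the picture comes largely from numerical studies \cite{Battelino,ANK} and from phase equations, which for dissipative coupling were analysed in Refs.~\cite{AAV,KST}. For reactive coupling, which acts through the displacements, Kuznetsov et al.\ \cite{KTCS} derived phase equations valid at weak coupling. They found that the entrainment region comes down to zero forcing at the frequencies of the mutually locked in-phase and anti-phase modes. Related problems arise for polariton condensates \cite{Chestnov}, for quantum Van der Pol oscillators \cite{Thomas} and for networks of phase oscillators \cite{Kori}.

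Datta, Bhattacharjee and Mukherjee \cite{DBM} applied in-phase forces to both members of a reactively coupled pair. Their main finding, obtained numerically, is that an entrained oscillator can pull an unentrained partner into entrainment over a window of the coupling constant. They also reported that the coupling does not produce entrainment when neither oscillator is entrained, and left this observation unexplained. Our aim is to find out when an entrained partner is really needed. Phase equations cannot decide this, because at detunings of order one entrainment is lost at an amplitude well below that of the free oscillator. Solving for the amplitudes is not practical either, since they obey algebraic equations of high degree. We therefore treat the amplitudes as given, and ask which forces and couplings are compatible with their stability.

The flow equations are set up in Sec.~II. In Sec.~III the drive lies between the natural frequencies. There we prove the observation of Ref.~\cite{DBM} for all couplings, under an explicit condition on the detunings, and show that such a condition is needed. In Sec.~IV the drive lies outside the natural frequencies and the observation fails for all detunings. We also obtain the condition for entrainment by an arbitrarily weak drive, which extends the finding of Ref.~\cite{KTCS} beyond the phase approximation. In Sec.~V we show that for networks the obstruction belongs to bipartite graphs and that one odd cycle removes it. Sec.~VI contains a summary, and the longer calculations are in the Appendix.

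\section{Flow equations for the forced oscillators}

We consider $N$ oscillators obeying
\begin{equation}
\ddot x_j+k\dot x_j(x_j^2-1)+\omega_j^2x_j=\sum_l\alpha_{jl}x_l+F_j\cos\omega t, \label{vdp}
\end{equation}
with real $F_j$, real $\alpha_{jl}=\alpha_{lj}$ and $\alpha_{jj}=0$. The case $N=2$, $\alpha_{12}=\alpha$ is the model of Ref.~\cite{DBM}. We take $k>0$ to be small at fixed values of $\omega$ and of
\begin{equation}
\nu_j=\frac{\omega_j^2-\omega^2}{k\omega},\qquad a_{jl}=-\frac{\alpha_{jl}}{k\omega},\qquad f_j=\frac{F_j}{2k\omega}.
\end{equation}
The substitution $x_j=2\im(z_je^{i\omega t})$, $\dot x_j=2\omega\re(z_je^{i\omega t})$ gives $\dot z_j=e^{-i\omega t}(\ddot x_j+\omega^2x_j)/2\omega$, which is proportional to $k$. Averaging over a period, we get in terms of $\tau=kt/2$ the Krylov-Bogoliubov flow
\begin{equation}
\frac{dz_j}{d\tau}=(1-|z_j|^2)z_j+i(Hz)_j+f_j,\qquad H_{jl}=\nu_j\delta_{jl}+a_{jl}. \label{flow}
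\end{equation}

We call a fixed point \emph{stable} if all its eigenvalues have negative real part, and \emph{unstable} if at least one has positive real part. The system is \emph{entrained} if it has a stable fixed point, and \emph{unentrained} if all its fixed points are unstable. By the averaging theorem (Ref.~\cite{GH}, Theorem 4.1.1), a stable fixed point yields an asymptotically stable solution of Eq.~(\ref{vdp}) with period $2\pi/\omega$ for all sufficiently small $k$. A stable fixed point also survives small changes of the parameters, so every entraining coupling found below lies inside an entrainment window.

At a fixed point we write
\begin{equation}
\rho_j=|z_j|^2,\qquad d_j=\rho_j-1,\qquad b_j=2\rho_j-1,\qquad h_j=d_j^2+\nu_j^2,
\end{equation}
and $a_{jl}\bar z_jz_l=X_{jl}+iY_{jl}$, so that $X_{jl}$ is symmetric and $Y_{jl}$ is antisymmetric. Multiplying Eq.~(\ref{flow}) by $\bar z_j$ gives
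\begin{subequations}\label{bal}
\begin{align}
\re(\bar z_jf_j)&=d_j\rho_j+\sum_lY_{jl}, \label{balY}\\
-\im(\bar z_jf_j)&=\nu_j\rho_j+\sum_lX_{jl}. \label{balX}
\end{align}
\end{subequations}
These are the balances of active and reactive power familiar from circuit theory. A small deviation $w$ from the fixed point obeys
\begin{equation}
\frac{dw_j}{d\tau}=-b_jw_j-z_j^2\bar w_j+i(Hw)_j. \label{lin}
\end{equation}
The trace of this system is $-2\sum_jb_j$. A fixed point which is not unstable therefore has
\begin{equation}
\sum_j\rho_j\ge N/2. \label{trace}
\end{equation}

\subsection{The single oscillator}

We recall the threshold for $N=1$ \cite{JS,GH}. The fixed points satisfy $g(\rho)=f^2$ with $g(\rho)=\rho[(\rho-1)^2+\nu^2]$, and the characteristic polynomial is $\lambda^2+2b\lambda+g'(\rho)$. Let
\begin{equation}
\Phi(\nu)=\min_{\rho\ge1/2}g(\rho). \label{Phi}
\end{equation}
For $f^2<\Phi$ every fixed point has $\rho<1/2$ and is unstable. For $f^2\ge\Phi$ there is a fixed point with $b\ge0$ and $g'\ge0$. It can be taken stable when $f^2>\Phi$, except at the triple root $\nu^2=1/3$, $f^2=8/27$. Thus the oscillator is unentrained exactly when $f^2<\Phi(\nu)$. We have $\Phi>0$ for $\nu\ne0$, and the values $\rho=1$ and $\rho=1/2$ give
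\begin{equation}
\Phi(\nu)\le\nu^2,\qquad \Phi(\nu)\le\frac{\nu^2}{2}+\frac18. \label{Phib}
\end{equation}
The second bound is an equality for $\nu^2\ge1/3$, where $g$ is increasing.

\subsection{The pair}

For $N=2$ we drop the indices on $a_{12},X_{12},Y_{12}$. The fixed points satisfy
\begin{equation}
f_1=(d_1-i\nu_1)z_1-iaz_2,\qquad f_2=(d_2-i\nu_2)z_2-iaz_1, \label{fp}
\end{equation}
and the squared modulus of the first equation is
\begin{equation}
f_1^2=\rho_1h_1+2\nu_1X+2d_1Y+a^2\rho_2. \label{f1}
\end{equation}
As shown in the Appendix, the characteristic polynomial is
\begin{equation}
P(\lambda)=(\lambda^2+2b_1\lambda+E_1)(\lambda^2+2b_2\lambda+E_2)-a^2K, \label{P}
\end{equation}
where
\begin{equation}
E_j=b_j^2+m_j+a^2,\qquad m_j=\nu_j^2-\rho_j^2,\qquad K=(b_1-b_2)^2+(\nu_1+\nu_2)^2-|z_1^2-z_2^2|^2.
\end{equation}
Note that $E_j=g_j'(\rho_j)+a^2$, where $g_j$ is the function $g$ for the detuning $\nu_j$. The Routh-Hurwitz conditions, which are necessary and sufficient for stability, read
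\begin{equation}
\sigma\equiv b_1+b_2>0,\qquad M\equiv b_1E_2+b_2E_1>0,\qquad E_1E_2-a^2K>0,\qquad Q>0. \label{RH}
\end{equation}
The last quantity has the two forms
\begin{subequations}
\begin{align}
Q&=b_1b_2\big[(E_1-E_2)^2+4\sigma M\big]+\sigma^2a^2K \label{Qa}\\
&=b_1b_2T+\sigma^2a^2L, \label{Qb}
\end{align}
\end{subequations}
with
\begin{equation}
T=(m_1-m_2)^2+2\sigma^2(m_1+m_2)+\sigma^4,\qquad L=\sigma^2+(\nu_1+\nu_2)^2-|z_1^2-z_2^2|^2. \label{TL}
\end{equation}

\section{Forcing between the natural frequencies}

In this section $\nu_1=p>0$ and $\nu_2=-q<0$, and we write $\kappa=pq$. We assume $\kappa\ge1$ and show that two unentrained oscillators stay unentrained for every $a$. For $a=0$ this is immediate. Suppose then that $a\ne0$, that $f_j^2<\Phi(\nu_j)$ for $j=1,2$, and that some fixed point is not unstable. We will reach a contradiction.

The flow keeps its form under $(z_1,z_2,p,q,a,f_1,f_2)\to(\bar z_2,\bar z_1,q,p,-a,f_2,f_1)$, so we may take $\rho_2\ge\rho_1$. Equation (\ref{trace}) then gives $\sigma\ge0$ and $\rho_2\ge1/2$.

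\subsection{The coupling needed to support a small amplitude}

An isolated oscillator with $\rho_1<1/2$ is unstable, but its partner may supply the missing damping. Let $\beta=1-2\rho_1$, and suppose in this subsection that $\beta>0$. We look for a lower bound on $a^2$.

Set $S=p+q$, $D=p-q$, $R=\rho_1+\rho_2$ and $r=\rho_2-\rho_1$. Then $S^2\ge4$ and $0\le r\le R\le1+\sigma/2$. Since $m_1-m_2=SD+Rr$, Eq.~(\ref{TL}) can be written as
\begin{subequations}
\begin{align}
T&=(SD+Rr)^2+\sigma^2(\sigma^2+S^2+D^2-R^2-r^2) \label{Ta}\\
&=(\sigma^2+S^2-R^2)(\sigma^2+D^2-r^2)+(Sr+RD)^2. \label{Tb}
\end{align}
\end{subequations}
The last bracket in Eq.~(\ref{Ta}) is at least $\sigma^2+4-2(1+\sigma/2)^2=(\sigma-2)^2/2$, and so $T\ge0$.

If the fixed point is stable, $Q>0$ says that $\beta b_2T<\sigma^2a^2L$, and hence $L>0$. Now $|z_1^2-z_2^2|\ge r$ gives $L\le\sigma^2+D^2-r^2$, while $R^2-\sigma^2\le1+\sigma-3\sigma^2/4\le4/3$. It follows from Eq.~(\ref{Tb}) that $T\ge(S^2-4/3)L$. Cancelling $L$ and using $0<\sigma<b_2$, we arrive at
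\begin{equation}
a^2\sigma\ge\beta\Big(S^2-\frac43\Big). \label{key}
\end{equation}

If there are eigenvalues on the imaginary axis, we apply the same argument to $P(\lambda+\eta)$ with $0<\eta<\beta$. This is the polynomial (\ref{P}) with $b_j$ replaced by $b_j+\eta$ at fixed $z_j$, and all its roots have negative real part. The inequality $R\le1+\sigma/2$ remains true after the replacement. Letting $\eta\to0$ gives Eq.~(\ref{key}) again.

\subsection{Absence of entrainment}

We compare the forces with those which would sustain the same amplitudes without coupling, by introducing
\begin{equation}
e_j=\rho_jh_j-f_j^2=g_j(\rho_j)-f_j^2.
\end{equation}
By Eq.~(\ref{Phi}), $e_j>0$ whenever $\rho_j\ge1/2$. In particular $e_2>0$. For $\rho_1<1/2$ we have instead
\begin{equation}
e_1\ge g_1(\rho_1)-g_1(\tfrac12)=-\frac{\beta p^2}{2}+\frac{\beta(1-\beta-\beta^2)}{8}\ge-\frac\beta2\Big(p^2+\frac14\Big)\ge-\frac{a^2\sigma}{2}, \label{e1}
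\end{equation}
where we used $\beta\le1$, Eq.~(\ref{key}) and $S^2\ge p^2+2$.

We need one identity which uses the fact that the forces are in phase. With $\Gamma=(d_1-ip)(d_2+iq)+a^2$, Eq.~(\ref{fp}) gives $\Gamma z_1=(d_2+iq)f_1+iaf_2$ and $\Gamma z_2=iaf_1+(d_1-ip)f_2$. Since $f_1$ and $f_2$ are real,
\begin{subequations}
\begin{align}
|\Gamma|^2\rho_1&=h_2f_1^2+2aqf_1f_2+a^2f_2^2,\\
|\Gamma|^2\rho_2&=a^2f_1^2-2apf_1f_2+h_1f_2^2.
\end{align}
\end{subequations}
The cross terms cancel in the combination $\Lambda=p\rho_1+q\rho_2$. Inserting $|\Gamma|^2=h_1h_2+a^2(2\kappa+2d_1d_2+a^2)$, we get
\begin{equation}
ph_2e_1+qh_1e_2+a^2\big[(2\kappa+2d_1d_2+a^2)\Lambda-qf_1^2-pf_2^2\big]=0. \label{sum}
\end{equation}
The last two terms are controlled by Eq.~(\ref{Phib}), which gives
\begin{equation}
qf_1^2+pf_2^2\le\Big(\frac\kappa2+\frac18\Big)(p+q). \label{fb}
\end{equation}
There are now three cases.

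\subsubsection{The larger amplitude satisfies $\rho_2\ge7/5$}

Equation (\ref{balX}) for $j=2$, together with $|f_2|<q$, gives
\begin{equation}
X\ge q\rho_2\big(1-\rho_2^{-1/2}\big)>\frac{3}{20}q\rho_2.
\end{equation}
For $j=1$ the same equation gives $|f_1|\sqrt{\rho_1}\ge p\rho_1+X>p\rho_1$. As $|f_1|<p$, we must have $\rho_1<1$, and therefore $\rho_1d_1^2\le4/27$.

Whether or not $\rho_1<1/2$, we know that $e_1\ge-a^2b_2/2$. Equation (\ref{f1}) turns this into
\begin{equation}
2pX+2d_1Y+\frac{a^2}{2}\le0.
\end{equation}
On the other hand $Y^2\le a^2\rho_1\rho_2$, so that $2|d_1Y|\le a^2/2+2d_1^2\rho_1\rho_2$. The left hand side is thus at least $(3\kappa/10-8/27)\rho_2$, which is positive. This is a contradiction.

\subsubsection{Both amplitudes lie in the range $1/2\le\rho_j<7/5$}

Here $e_1,e_2>0$, $2d_1d_2\ge-2/5$ and $\Lambda\ge(p+q)/2$. By Eq.~(\ref{fb}) the square bracket in Eq.~(\ref{sum}) is at least $(\kappa/2-1/5-1/8)(p+q)>0$. All three terms of Eq.~(\ref{sum}) are then positive, which is impossible.

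\subsubsection{The amplitudes satisfy $\rho_1<1/2\le\rho_2<7/5$}

Equation (\ref{key}) shows that $\sigma>0$ and that $a^2\sigma\ge\beta\max(2\kappa,p^2)$. Consequently
\begin{equation}
a^2\sigma\Lambda\ge\beta(2\kappa p\rho_1+p^2q\rho_2)=\beta\kappa p(2\rho_1+\rho_2)\ge\beta\kappa p\,\sigma,
\end{equation}
the last step following from $\sigma=2\rho_1+2\rho_2-2$ and $\rho_2<2$. We divide Eq.~(\ref{sum}) by $a^2$, drop the positive term in $e_2$, and insert $a^2\Lambda\ge\beta\kappa p$ together with Eqs.~(\ref{e1}) and (\ref{fb}). Using $ph_2=pd_2^2+\kappa q$, we find $pU+qV\le0$, where
\begin{subequations}
\begin{align}
U&=\frac\kappa2-\frac18+2\rho_1d_1d_2-\frac{\sigma d_2^2}{2},\\
V&=\kappa\Big(\rho_2+\frac\beta2\Big)-(1+\beta)d_2\rho_2-\frac18.
\end{align}
\end{subequations}
In this case $-1/2\le d_2<2/5$ and $-1/2\le2\rho_1d_1\le0$. Also $\sigma d_2^2\le(2d_2+1)d_2^2\le36/125$. Hence
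\begin{subequations}
\begin{align}
U&\ge\frac38-\frac15-\frac{18}{125}>0,\\
V&\ge1-d_2^2+\beta\Big(\frac12-d_2\rho_2\Big)-\frac18\ge\frac34-\frac{3}{50}-\frac18>0,
\end{align}
\end{subequations}
and we have a contradiction once more.

This exhausts the cases. The conclusion is carried over from the flow to Eq.~(\ref{vdp}) in the Appendix, and we obtain the following.

\begin{result}\label{r1}
Let $\nu_1\nu_2\le-1$, that is $(\omega_1^2-\omega^2)(\omega^2-\omega_2^2)\ge k^2\omega^2$. If neither oscillator is entrained alone, in the sense that $f_j^2<\Phi(\nu_j)$, the pair is unentrained for every real $a$. Moreover, for these $\nu_j$ and $f_j$ there is a $k_0>0$ such that, for $0<k<k_0$ and all $|\alpha|<\omega_1\omega_2$, every solution of Eq.~(\ref{vdp}) with period $2\pi/\omega$ has a Floquet multiplier outside the unit circle.
\end{result}

The range $|\alpha|<\omega_1\omega_2$ is the one in which both normal mode frequencies are real and nonzero. The frequencies used in Figs.~5 and 6 of Ref.~\cite{DBM} have $\nu_1\nu_2\simeq-2.02$ and $-1.08$, so both are covered.

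\subsection{A condition on the detunings is needed}

It is not enough that the drive lies between the natural frequencies. Fix $0<\kappa<1/8$ and a number $c$ with $3/4+6\kappa<c<3/2$. Let $p$ be large, put $q=\kappa/p$, and choose
\begin{equation}
\rho_1=\frac12\Big(1-\frac{c}{p^2}\Big),\qquad \rho_2=\frac32,\qquad a^2=\frac{\rho_2h_2}{\rho_1},\qquad z_2=\frac{iaz_1}{d_2+iq}.
\end{equation}
This solves Eq.~(\ref{fp}) with $f_2=0$, and the phase of $z_1$ can be chosen to make $f_1$ real. We have $X=3q/2$, $Y=3/4$ and $a^2\to3/4$ as $p\to\infty$. Equation (\ref{f1}) gives
\begin{equation}
f_1^2=\frac{p^2}{2}+\frac{1-c}{2}+3\kappa+o(1)<\frac{p^2}{2}+\frac18=\Phi(p),
\end{equation}
so both oscillators are unentrained when uncoupled.

Further $\sigma\to2$, $T=p^4+\mathcal O(p^2)$, and each of $E_1,K,L$ is $p^2+\mathcal O(1)$. The last three quantities in Eq.~(\ref{RH}) are therefore asymptotic to $2p^2$, $7p^2/4$ and $(3-2c)p^2$. All are positive, and the coupled pair is entrained. Thus the best constant in Result~\ref{r1} lies between $1/8$ and $1$.

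\section{Forcing outside the natural frequencies}

We now take $\nu_1\nu_2>0$. In the previous section the coupling pushed both normal modes away from the drive. Here it moves one of them towards the drive.

\subsection{Entrainment of two unentrained oscillators}

We start from the thresholds of the two oscillators. Let $\rho_j^0$ attain the minimum in Eq.~(\ref{Phi}) for $\nu_j$. Since $g_j''(1/2)=-1$ and $g_j'''=6$, only two kinds of minimum are possible. For the first kind $\rho_j^0=1/2$ and $g_j'(\rho_j^0)=\nu_j^2-1/4>0$. For the second kind $\rho_j^0>1/2$ and $g_j'(\rho_j^0)=0<g_j''(\rho_j^0)$. For small $a\neq0$ we choose
\begin{equation}
\rho_j=\rho_j^0+|a|^{3/2}\quad\text{(first kind)},\qquad \rho_j=\rho_j^0+|a|^{3/4}\quad\text{(second kind)},
\end{equation}
and let Eq.~(\ref{fp}) define the forces. For either kind $g_j(\rho_j)=\Phi_j+\mathcal O(|a|^{3/2})$, where $\Phi_j=\Phi(\nu_j)$.

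At $a=0$ the choice $z_j=\sqrt{\Phi_j}/(d_j-i\nu_j)$ makes the forces real. The Jacobian of $(\im f_1,\im f_2)$ with respect to the phases of $z_1,z_2$ is then $\operatorname{diag}(\sqrt{\Phi_1},\sqrt{\Phi_2})$. By the implicit function theorem the forces can be kept real by phases which depend continuously on $a,\rho_1,\rho_2$. Equation (\ref{fp}) now gives
\begin{equation}
f_1^2=\Phi_1+\frac{2a\nu_2}{h_2}\sqrt{\Phi_1\Phi_2}+o(a),\qquad
f_2^2=\Phi_2+\frac{2a\nu_1}{h_1}\sqrt{\Phi_1\Phi_2}+o(a).
\end{equation}
If the sign of $a$ is opposite to the common sign of the detunings, both forces are below threshold.

It remains to check Eq.~(\ref{RH}). For either kind of minimum $b_j>0$, $E_j\ge C|a|^{3/4}$ and $b_jE_j\ge C|a|^{3/2}$ with a constant $C>0$. As $K$ is bounded, the first three conditions hold for small $a$. If both minima are of the first kind, $K\ge(\nu_1+\nu_2)^2-(\rho_1+\rho_2)^2>0$ and Eq.~(\ref{Qa}) gives $Q>0$. Otherwise one of the $b_j$, say $b_2$, stays away from zero. The first term of Eq.~(\ref{Qa}) is then at least $4b_2^3b_1E_1\ge4Cb_2^3|a|^{3/2}$, which dominates the second. The fixed point is stable in all cases.

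\begin{result}\label{r2}
For every pair of detunings with $\nu_1\nu_2>0$ there is a nonempty open set of values of $(f_1,f_2,a)$ for which each oscillator is unentrained alone and the coupled pair is entrained.
\end{result}

\subsection{Entrainment by an arbitrarily weak drive}

We next ask when the coupling can remove the threshold altogether. For this we need the nonzero fixed points at $f=0$. These are mutually locked states of the free pair, of the kind studied in Refs.~\cite{AEK,Ivanchenko}, whose frequency happens to be $\omega$.

For $f=0$, Eq.~(\ref{bal}) gives $\nu_1\rho_1=\nu_2\rho_2=-X$ and $d_2\rho_2=-d_1\rho_1=Y$. There is no nonzero solution if $\nu_1\nu_2<0$. For $\nu_1\nu_2>0$ we introduce
\begin{equation}
n=\nu_1^2+\nu_2^2,\qquad \mu=\frac{2\nu_1\nu_2}{\nu_1^2+\nu_2^2}\in(0,1].
\end{equation}
Using $X^2+Y^2=a^2\rho_1\rho_2$, we find
\begin{equation}
\rho_1=\frac{\nu_2(\nu_1+\nu_2)}{n},\qquad \rho_2=\frac{\nu_1(\nu_1+\nu_2)}{n},\qquad a^2=a_*^2\equiv\nu_1\nu_2\Big[1+\frac{(\nu_1-\nu_2)^2}{n^2}\Big]. \label{star}
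\end{equation}
Conversely, for $a=\pm a_*$ these values give a circle of fixed points $e^{i\phi}z^0$. One eigenvalue is zero because of the symmetry. We show in the Appendix that the other three have negative real part exactly when
\begin{subequations}\label{weak}
\begin{align}
n-(1-\mu)(2\mu-1)&>0, \label{weaka}\\
(1+\mu)(2\mu-1)n+(3\mu+1)(4\mu^2-\mu-1)&>0, \label{weakb}
\end{align}
\end{subequations}
and that the fixed points are unstable if either expression is negative.

Suppose that Eq.~(\ref{weak}) holds. Let $J$ be the linearization (\ref{lin}) at $z^0$. Choose $\ell\in\mathbb C^2$ with $\re(\ell^\dagger Jw)=0$ for all $w$ and $\re(\ell^\dagger iz^0)=1$. Neither component of $\ell$ vanishes. Indeed, if $\ell_1=0$, the choice $w=(w_1,0)$ gives $\re(ia\bar\ell_2w_1)=0$ for all $w_1$, so that $\ell=0$, and the same holds with the indices exchanged.

Write $f=\epsilon\hat f$ with $\|\hat f\|=1$. Reversing the signs of $a$ and $z_2^0$ reverses that of $\ell_2$. For at least one of the two signs, $\gamma=\ell^\dagger\hat f$ therefore satisfies
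\begin{equation}
|\gamma|^2\ge|\ell_1\hat f_1|^2+|\ell_2\hat f_2|^2\ge\min_j|\ell_j|^2>0. \label{gam}
\end{equation}
Near the circle we use the coordinates $z=e^{i\phi}(z^0+\epsilon u)$ with $\re(\ell^\dagger u)=0$. The flow becomes
\begin{equation}
\frac{d\phi}{d\tau}=\epsilon\big[\re(\gamma e^{-i\phi})+\mathcal O(\epsilon)\big],\qquad
\frac{du}{d\tau}=Ju+e^{-i\phi}\hat f-iz^0\re(\gamma e^{-i\phi})+\mathcal O(\epsilon),
\end{equation}
with smooth remainders. The first equation is of Adler's form \cite{Adler}, and its leading term has a zero with slope $-\epsilon|\gamma|$. The matrix $J$ is stable on the three dimensional space of $u$. After dividing the first equation by $\epsilon$, the implicit function theorem gives a fixed point for all small $\epsilon>0$. Three of its eigenvalues are near the stable eigenvalues of $J$ and the fourth is $-\epsilon|\gamma|+\mathcal O(\epsilon^2)$, so it is stable. By Eq.~(\ref{gam}), the estimates are uniform in $\hat f$.

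For the converse, take any sequence of couplings and of forces $f\to0$ which admit fixed points that are not unstable. Summing Eq.~(\ref{balY}) gives $\sum_j\rho_j(\rho_j-1)\le\|f\|\,\|z\|$, so $z$ is bounded. Equation (\ref{trace}) gives $\|z\|\ge1$, and Eq.~(\ref{fp}) then shows that $a$ is bounded. A subsequence converges to a nonzero fixed point at $f=0$ which is not unstable. We have shown the following.

\begin{result}\label{r3}
If $\nu_1\nu_2>0$ and Eq.~(\ref{weak}) holds, every sufficiently small nonzero $(f_1,f_2)$ entrains the pair at $a=a_*$ or at $a=-a_*$. If $\nu_1\nu_2<0$, or if $\nu_1\nu_2>0$ and either expression in Eq.~(\ref{weak}) is negative, there is a positive forcing amplitude below which the pair is unentrained for every $a$.
\end{result}

Equal detunings always satisfy Eq.~(\ref{weak}). Condition (\ref{weakb}) fails for $\mu\le1/2$, while for $\mu>1/2$ both conditions hold at large $n$. For large detunings the criterion is therefore $2-\sqrt3<\nu_1/\nu_2<2+\sqrt3$. For small and nearly equal detunings the boundary of Eq.~(\ref{weaka}) becomes $|\nu_1-\nu_2|=a_*^2$, which is the edge of mutual locking in the phase equations of Ref.~\cite{KTCS}.

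As an example, take the oscillators of Ref.~\cite{DBM}, with $\omega_1=4.0729$, $\omega_2=3.93084$ and $k=0.1$, and move the drive to $\omega=4.2$. Then $\nu_1\simeq-2.50$, $\nu_2\simeq-5.21$ and $\mu\simeq0.78$, so Eq.~(\ref{weak}) holds. According to the flow equations the separate oscillators need $|F_1|\gtrsim1.5$ and $|F_2|\gtrsim3.1$, while at $|\alpha|=k\omega a_*\simeq1.52$ the pair has no threshold.

\section{Networks of forced oscillators}

We now let $N\ge2$ be arbitrary and allow $a_{jl}$ to take any real value on the edges of a given graph. We first note a simple test for stability. Let $z$ be a fixed point, let $z+w$ be any solution of Eq.~(\ref{flow}), and put $s_j=\re(\bar z_jw_j)$. Since $H$ is real and symmetric it drops out of the evolution of $\|w\|^2$, leaving
\begin{equation}
\frac12\frac{d}{d\tau}\|w\|^2=-\sum_j\big[(\rho_j-1)|w_j|^2+2s_j^2+3s_j|w_j|^2+|w_j|^4\big]. \label{lyap}
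\end{equation}
The quadratic terms show that $z$ is stable if all $\rho_j>1$. The last three terms equal $(|w_j|^2+3s_j/2)^2-s_j^2/4$, which is at least $-\rho_j|w_j|^2/4$. If all $\rho_j>4/3$, the fixed point therefore attracts every initial condition exponentially. Our task is to find couplings which support such amplitudes.

We use a classical property of incidence matrices \cite{vN}. Take a spanning tree of a connected graph and colour its vertices alternately by $\chi_j=\pm1$, with $\chi_1=1$. Removing leaves one at a time shows that $\sum_lY_{jl}=c_j$ has an antisymmetric solution on the tree if $\sum_jc_j=0$. In the same way $\sum_lX_{jl}=c_j$ has a symmetric solution if $\sum_j\chi_jc_j=0$. If the graph has an odd cycle, some further edge joins two vertices of the same colour. The value of $X$ on that edge absorbs the alternating sum, and the equations for $X$ can then be solved for any right hand side.

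\subsection{Forcing on all the oscillators}

Let the graph be connected with an odd cycle, and let all $f_j$ be nonzero. Take $z_j$ to be the real root of $z_j^3-z_j=f_j$ with $|z_j|>1$. Solve $\sum_lX_{jl}=-\nu_j\rho_j$ and set $a_{jl}=X_{jl}/(z_jz_l)$. Then $Hz=0$, and $z$ is a fixed point with all $\rho_j>1$. We have $\rho_j>4/3$ when $f_j^2>4/27$.

\subsection{Forcing on a single oscillator}

If only $f_1$ is nonzero, power has to flow from the first oscillator to the others, and this requires phase differences. Let the graph be connected. Define $I=0$ if it has an odd cycle and $I=\sum_j\chi_j\nu_j$ if it is bipartite. For $|f_1|>|I|$ the equation
\begin{equation}
\rho\big[N^2(\rho-1)^2+I^2\big]=f_1^2 \label{rho}
\end{equation}
has a unique root $\rho>1$. We construct a fixed point with all $\rho_j=\rho$.

Equation (\ref{rho}) allows us to choose $z_1$ with $|z_1|^2=\rho$ and
\begin{equation}
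\bar z_1f_1=\rho\big[N(\rho-1)-iI\big].
\end{equation}
With this choice Eqs.~(\ref{bal}), viewed as linear equations for $X$ and $Y$, meet the solvability conditions above. We solve them on the spanning tree, using the one extra edge if there is an odd cycle, and put $W_{jl}=X_{jl}+iY_{jl}$. The couplings have to be
\begin{equation}
a_{jl}=\frac{W_{jl}}{\bar z_jz_l}. \label{aW}
\end{equation}
They are real and symmetric provided that
\begin{equation}
\arg z_l-\arg z_j=\arg W_{jl}\pmod\pi \label{phase}
\end{equation}
on every edge with $W_{jl}\ne0$. On a tree we can assign the phases one after another, starting from $z_1$. This settles the bipartite case.

In the other case the extra edge closes a cycle of odd length, and Eq.~(\ref{phase}) must be consistent around it. We orient the cycle and add the same real number $y$ to $Y$ on each of its edges. This circulating power leaves Eq.~(\ref{balY}) unchanged. Consider
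\begin{equation}
\Pi(y)=\im\prod_{(jl)\in\text{cycle}}(W_{jl}+iy).
\end{equation}
Because the length of the cycle is odd, $\Pi$ is a real polynomial of odd degree with leading coefficient $\pm1$. It has a real root $y$, which we absorb into $W$.

If some factor of the product now vanishes, that edge imposes no condition and the remaining edges form a tree. If no factor vanishes, the arguments of the $W_{jl}$ add up to a multiple of $\pi$ around the cycle. In both cases Eq.~(\ref{phase}) can be satisfied. Since all $z_j\ne0$, Eqs.~(\ref{bal}) are equivalent to the fixed point equations, and Eq.~(\ref{lyap}) gives the stability.

\begin{result}\label{r4}
Let the graph be connected and contain an odd cycle, and let the detunings be arbitrary. If all the $f_j$ are nonzero, or if only $f_1$ is nonzero, there are couplings on the graph which entrain the network, however small the forces are. The entrained state attracts all solutions of Eq.~(\ref{flow}) if $\min_jf_j^2>4/27$ in the first case, or $f_1^2>4N^2/27$ in the second. On a connected bipartite graph, a drive on the first oscillator with $|f_1|>|\sum_j\chi_j\nu_j|$ entrains the network for suitable couplings.
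\end{result}

The conditions for global attraction do not involve the detunings, whereas the threshold of each separate oscillator grows as $\nu_j^2/2$.

For $N=2$ the last statement of Result~\ref{r4} reads $|F_1|>2|\omega_1^2-\omega_2^2|$. When $\nu_1\nu_2<0$ such a drive is above the threshold of the first oscillator, while the second is unentrained for zero or small $F_2$. This proves that the effect found numerically in Ref.~\cite{DBM} occurs for all detunings of opposite sign.

\subsection{The obstruction on bipartite graphs}

Finally, let the graph be bipartite with colours $\chi_j$, and suppose that $\chi_j\nu_j\ge\nu_0>0$ for all $j$. The drive then lies between the natural frequencies of the two classes of oscillators. Multiplying Eq.~(\ref{balX}) by $\chi_j$ and summing removes every coupling term, and leaves
\begin{equation}
\nu_0\|z\|^2\le\sum_j\chi_j\nu_j\rho_j=-\sum_j\chi_j\im(\bar z_jf_j)\le\|z\|\,\|f\|.
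\end{equation}
By Eq.~(\ref{trace}) the network is unentrained for all couplings whenever
\begin{equation}
\sum_jf_j^2<\frac{N\nu_0^2}{2}.
\end{equation}

A disconnected graph cannot be entrained from one oscillator either. A fixed point of an undriven component is either the unstable origin or has a zero eigenvalue from the phase symmetry. Combining these facts with Result~\ref{r4}, we have the following characterization.

\begin{result}\label{r5}
A graph on $N\ge2$ vertices admits entraining couplings for every set of detunings and every nonzero drive on a single oscillator if and only if it is connected and contains an odd cycle.
\end{result}

\section{Conclusion}

Entrainment through coupling does not in general need an oscillator which is already entrained. For a pair such a partner is necessary when $\nu_1\nu_2\le-1$, which accounts for the observation of Ref.~\cite{DBM}. It is not necessary when $\nu_1\nu_2>0$, and in the region (\ref{weak}) the coupling removes the forcing threshold completely. In a connected network one odd cycle removes the threshold for all detunings.

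These statements concern weak nonlinearity and orbits with the period of the drive. In the network results the couplings are tuned to the detunings and may have either sign. We have not found the exact boundary inside the strip $-1<\nu_1\nu_2<0$, where we know only that the best constant in Result~\ref{r1} lies between $1/8$ and $1$.

\section{Appendix}

\subsection{The characteristic polynomial}

In the variables $(w_1,\bar w_1,w_2,\bar w_2)$, Eq.~(\ref{lin}) gives
\begin{equation}
P(\lambda)=\det\begin{pmatrix}A_1&B\\B&A_2\end{pmatrix},\qquad
A_j=\begin{pmatrix}\lambda+b_j-i\nu_j&z_j^2\\\bar z_j^2&\lambda+b_j+i\nu_j\end{pmatrix},\qquad
B=\begin{pmatrix}-ia&0\\0&ia\end{pmatrix}.
\end{equation}
For $2\times2$ blocks this determinant equals $\det A_1\det A_2+(\det B)^2-\operatorname{tr}[(\operatorname{adj}A_1)B(\operatorname{adj}A_2)B]$. Hence
\begin{equation}
P=\det A_1\det A_2+2a^2\big[(\lambda+b_1)(\lambda+b_2)-\nu_1\nu_2-\re(z_1^2\bar z_2^2)\big]+a^4,
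\end{equation}
with $\det A_j=(\lambda+b_j)^2+m_j$. Subtracting this from $(\det A_1+a^2)(\det A_2+a^2)$ leaves $a^2K$, which is Eq.~(\ref{P}).

Writing $P=\lambda^4+c_1\lambda^3+c_2\lambda^2+c_3\lambda+c_4$, we have
\begin{equation}
c_1=2\sigma,\qquad c_2=E_1+E_2+4b_1b_2,\qquad c_3=2M,\qquad c_4=E_1E_2-a^2K.
\end{equation}
All roots of a real quartic have negative real part exactly when $c_1$, $c_3$, $c_4$ and $c_1c_2c_3-c_3^2-c_1^2c_4$ are positive \cite{Gantmacher}. The last expression is $4Q$, with $Q$ given by Eq.~(\ref{Qa}), because $(M-\sigma E_1)(M-\sigma E_2)=-b_1b_2(E_1-E_2)^2$. Inserting $E_j=b_j^2+m_j+a^2$ gives
\begin{equation}
(E_1-E_2)^2+4\sigma M=T+4a^2\sigma^2,\qquad K+4b_1b_2=L,
\end{equation}
and Eq.~(\ref{Qb}) follows. None of these steps uses the relation $b_j=2\rho_j-1$, which justifies the shift $b_j\to b_j+\eta$ in Sec.~III~A.

\subsection{Stability of the unforced locked state}

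For the state (\ref{star}), $d_1=\nu_1(\nu_2-\nu_1)/n$ and $d_2=\nu_2(\nu_1-\nu_2)/n$. Therefore
\begin{align}
&d_1+d_2=\mu-1,\qquad d_1^2+d_2^2=1-\mu,\qquad d_1d_2=-\tfrac12\mu(1-\mu),\nonumber\\
&d_1\nu_2^2+d_2\nu_1^2=\tfrac12\mu(1-\mu)n,\qquad a_*^2=\tfrac12\mu(n+1-\mu).
\end{align}
We have $c_4=0$ from the zero eigenvalue. With $b_j=2d_j+1$ and $E_j=3d_j^2+2d_j+\nu_j^2+a_*^2$, the other coefficients are
\begin{equation}
c_1=4\mu,\qquad c_2=(1+\mu)n+7\mu^2-3,\qquad c_3=2(1+\mu)\big[n-(1-\mu)(2\mu-1)\big],
\end{equation}
so that
\begin{equation}
c_1c_2-c_3=2\big[(1+\mu)(2\mu-1)n+(3\mu+1)(4\mu^2-\mu-1)\big].
\end{equation}
Since $c_1>0$, the roots of the cubic $P(\lambda)/\lambda$ all have negative real part exactly when $c_3>0$ and $c_1c_2-c_3>0$. If no root has positive real part, both quantities are nonnegative by continuity. This gives the statements made with Eq.~(\ref{weak}).

\subsection{From the flow to the original equations}

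Here we prove the second part of Result~\ref{r1}. Let $x=(x_1,x_2)$ be a solution of Eq.~(\ref{vdp}) with period $2\pi/\omega$, and let $\langle\cdot\rangle$ denote the average over a period. The constants $C$ below are independent of $k$, $\alpha$ and the solution.

For $|\alpha|<\omega_1\omega_2$ and small $k$, the symmetric matrix $\Omega^2=\omega^2+k\omega H$ has its eigenvalues in $(0,3\omega^2)$. Averaging Eq.~(\ref{vdp}) gives $\langle x\rangle=0$, so $x=\dot\xi$ with $\xi$ periodic and of zero mean. With $v_j=x_j^3/3-x_j$, one integration of Eq.~(\ref{vdp}) yields
\begin{equation}
\dot x+k(v-\langle v\rangle)+\Omega^2\xi=2kf\sin\omega t. \label{lien}
\end{equation}
Taking the scalar product with $x$ and averaging, we get
\begin{equation}
\sum_j\Big\langle\frac{x_j^4}{3}-x_j^2\Big\rangle=2\sum_jf_j\langle x_j\sin\omega t\rangle,
\end{equation}
and hence $\langle x_j^4\rangle\le C$. Equation (\ref{lien}) then gives $\langle\|\dot x\|\rangle\le C$, so that $\|x\|\le C$ at all times. Using Eq.~(\ref{lien}) once more gives $\|\dot x\|\le C$.

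The Fourier coefficients of $x$ satisfy
\begin{equation}
(\Omega^2-s^2\omega^2)x^{(s)}=-isk\omega\,v^{(s)}+k\omega f\,\delta_{|s|,1}.
\end{equation}
It follows that $\|x^{(s)}\|\le Ck/|s|$ for $|s|\ge2$, and that $\|Hx^{(1)}\|\le C$.

By Liouville's formula the product of the Floquet multipliers is $\exp[(2\pi k/\omega)(2-\langle\|x\|^2\rangle)]$. If no multiplier lies outside the unit circle, then $\langle\|x\|^2\rangle\ge2$, and so $\|x^{(1)}\|\ge1/2$ for small $k$. Since $\|Hx^{(1)}\|\ge(|a|-\max_j|\nu_j|)\|x^{(1)}\|$, this requires $|a|\le C$.

Suppose such solutions existed along a sequence $k\to0$. By the bounds just obtained, $a$ and $z(0)$ converge along a subsequence. The period map is $z\mapsto z+(\pi k/\omega)\mathcal F(z)+\mathcal O(k^2)$, where $\mathcal F$ is the right hand side of Eq.~(\ref{flow}). This expansion holds together with its first derivatives, uniformly for bounded $z$ and $a$. The limit of $z(0)$ is therefore a fixed point of the flow, and the multipliers are $1+(\pi k/\omega)(\lambda+o(1))$, where $\lambda$ runs over its eigenvalues. By Sec.~III~B one of these has $\re\lambda>0$. The corresponding multiplier lies outside the unit circle for small $k$, which is a contradiction.

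\begin{thebibliography}{99}
\bibitem{JS} D.~W. Jordan and P. Smith, \emph{Nonlinear Ordinary Differential Equations}, 4th ed. (Oxford University Press, 2007).
\bibitem{GH} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields} (Springer, 1983).
\bibitem{Battelino} P.~M. Battelino, Phys. Rev. A \textbf{38}, 1495 (1988).
\bibitem{ANK} V. Anishchenko, S. Nikolaev and J. Kurths, Chaos \textbf{18}, 037123 (2008).
\bibitem{AAV} V. Anishchenko, S. Astakhov and T. Vadivasova, Europhys. Lett. \textbf{86}, 30003 (2009).
\bibitem{KST} A.~P. Kuznetsov, I.~R. Sataev and L.~V. Turukina, ``Synchronization of forced quasi-periodic coupled oscillators,'' arXiv:1106.5382 (2011).
\bibitem{KTCS} A.~P. Kuznetsov, L.~V. Turukina, N.~Yu. Chernyshov and Yu.~V. Sedova, ``Synchronization of forced reactively coupled van der Pol oscillators,'' arXiv:1502.03564 (2015).
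\bibitem{Chestnov} I.~Y. Chestnov, A.~V. Kavokin and A.~V. Yulin, ``The optical control of phase locking of polariton condensates,'' arXiv:1907.00794 (2019).
\bibitem{Thomas} N. Thomas and M. Senthilvelan, ``Normal mode splitting induced synchronization blockade in coupled quantum van der Pol oscillators,'' arXiv:2602.06632 (2026).
\bibitem{Kori} H. Kori and A.~S. Mikhailov, ``Strong effects of network architecture in the entrainment of coupled oscillator systems,'' arXiv:cond-mat/0608702 (2006).
\bibitem{DBM} S. Datta, J.~K. Bhattacharjee and D.~K. Mukherjee, ``Higher dimensional limit cycles and coupling induced synchronization in dynamical systems,'' arXiv:2004.10004 (2020).
\bibitem{AEK} D.~G. Aronson, G.~B. Ermentrout and N. Kopell, Physica D \textbf{41}, 403 (1990).
\bibitem{Ivanchenko} M.~V. Ivanchenko, G.~V. Osipov, V.~D. Shalfeev and J. Kurths, Physica D \textbf{189}, 8 (2004).
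\bibitem{Adler} R. Adler, Proc. IRE \textbf{34}, 351 (1946).
\bibitem{vN} C. Van Nuffelen, IEEE Trans. Circuits Syst. \textbf{23}, 572 (1976).
\bibitem{Gantmacher} F.~R. Gantmacher, \emph{The Theory of Matrices}, Vol.~2 (Chelsea, 1959), Chap.~XV.
\end{thebibliography}

\end{document}
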